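\documentclass[aps,12pt,prd,amssymb,amsmath,notitlepage,nofootinbib]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Does the Static Instanton Dominate Black Hole Seeded Vacuum Decay?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate of Higgs vacuum decay seeded by a black hole, on a brane or in four dimensions, is computed from a static instanton which is assumed to have the least action. We prove this assumption for all spherically symmetric decay channels, at leading order in the back-reaction. The proof covers general single-field potentials, every seed mass, and every tidal metric from four dimensional Schwarzschild to the brane section of the five dimensional black hole. Tunnelling at an energy $E$ below the energy $E_*$ of the static bubble costs a WKB exponent greater than $(E_*-E)/T_H$. No time dependent instanton, regular or conical, can therefore compete, and the exponent for spherical decay is exactly $E_*/T_H$. We also show that it increases with the size of the seed. The main tool is a sharp isoperimetric inequality for the Euclidean black hole.
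\end{abstract}

\maketitle

\section{Introduction}

The measured Higgs and top quark masses suggest that the electroweak vacuum is metastable \cite{Degrassi}. Its lifetime in empty space is very long, but black holes can act as nucleation sites \cite{GMW,BGM2,BGM3}. Cuspinera, Gregory, Marshall and Moss \cite{CGMM} carried this idea over to the Randall-Sundrum braneworld \cite{RS}, where small black holes could form in cosmic ray collisions. They showed that a static instanton has the tunnelling exponent
\be
B=\frac{{\cal A}_S-{\cal A}_R}{4G_5},
\label{area}
\ee
where ${\cal A}_S$ and ${\cal A}_R$ are the horizon areas of the seed and the remnant. They evaluated this to first order in the mass difference, using a tidal metric on the brane. Seeded decay has since been used to constrain extra dimensions \cite{Mack}.

To turn \eqref{area} into a decay rate one has to know that no other instanton does better. For the thick walled Higgs bubble this is stated as an expectation in both \cite{BGM3} and \cite{CGMM}. Without it, the static solution only bounds the exponent from above. That is enough to argue for fast decay, but not to argue that the vacuum is safe, as is done when the thermal mass of the Higgs is included \cite{Strumia}. Nor is the expectation obvious: in flat space, time dependent instantons take over at low temperature.

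So far the evidence has been of two kinds. In the thin wall approximation the instantons can be listed and compared \cite{Arnold,GMW,BGM2}. For thick walls, the static solution has been tested against small perturbations \cite{GMMM,BSS,GLM}. The strongest general result is that of Briaud, Shkerin and Sibiryakov \cite{BSS}, who showed on a fixed background that it has only one spherically symmetric negative mode (see also \cite{ShkerinPoS}). They point out that this does not exclude a disconnected branch of periodic instantons. The recent study by Gorbunov, Levkov and Maslov \cite{GLM} likewise assumes that periodic instantons are subdominant.

In this paper we settle the comparison globally in the spherically symmetric sector. The static bubble has a lower exponent than every time dependent instanton, whatever its period and whether or not it is connected to the static branch. As in \cite{BSS,GLM}, and as in the final formula of \cite{CGMM}, we work to leading order in the ratio of the bubble energy to the seed mass.

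In section \ref{sec:setup} we describe the competing instantons and state the result. Section \ref{sec:action} establishes two properties of the Euclidean action, and section \ref{sec:bubble} uses them to identify the dominant instanton. We conclude in section \ref{sec:disc}. The isoperimetric inequality and the existence of the static bubble are proved in the appendices.

\section{Brane Black Holes and Their Instantons}
\label{sec:setup}

Following \cite{CGMM}, we describe the seed by the Euclidean tidal metric \cite{Dadhich},
\be
ds^2=f\,d\tau^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2G_NM}{r}-\frac{r_Q^2}{r^2}
=\Big(1-\frac{r_h}{r}\Big)\Big(1+\epsilon\frac{r_h}{r}\Big).
\label{metric}
\ee
We allow any value of $\epsilon=r_Q^2/r_h^2$ in $[0,1]$. The case $\epsilon=0$ is four dimensional Schwarzschild. The case $\epsilon=1$ is the equatorial section of five dimensional Schwarzschild, appropriate when $r_h$ is much less than the AdS radius $\ell$. The surface gravity is $\kappa=(1+\epsilon)/2r_h$, and $\beta=1/T_H=2\pi/\kappa$ will always denote the regular period of $\tau$.

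We take the potential $V(\phi)$ to be even and twice continuously differentiable, with $V(0)=0$. We assume that $V\ge0$ near $\phi=0$, that $V<0$ somewhere, and that $|V_{,\phi}|\le C(1+|\phi|)^k$ for some $C$ and $k$. A potential given only for $\phi\ge0$ is extended evenly. This class contains the Higgs fit of \cite{CGMM}, with or without a mass term, as well as thin wall potentials and potentials unbounded below.

All fields will be spherically symmetric. The energy of a profile $q(r)$ and the norm of a velocity $\dot q(r)$ are
\be
\cE[q]=4\pi\int_{r_h}^\infty r^2\Big(\frac12 fq_r^2+V(q)\Big)dr,\qquad
\|\dot q\|^2=4\pi\int_{r_h}^\infty \frac{r^2}{f}\,\dot q^2\,dr,
\ee
and a field of period $\beta$ has the action
\be
I[\phi]=\int_0^\beta\Big(\frac12\|\dot\phi\|^2+\cE[\phi]\Big)d\tau=K[\phi]+U[\phi].
\ee
Here $K$ contains both derivative terms and $U$ is the integral of $V$. We consider fields for which $K$ and the integral of $|V|$ are finite, and which tend to zero as $r\to\infty$, uniformly in $\tau$. A \emph{bounce} is a nonzero regular solution of this kind.

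Bounces are not the only candidates. The method of \cite{GMW} also admits solutions of any other period, with a conical singularity at the horizon. In the canonical form of the action the singularity contributes the horizon area, and a time dependent field adds a term $W=\oint p\,dq$. To first order in the mass difference $E=M_S-M_R$, the first law converts the area term \eqref{area} into $\beta E$. Hence
\be
B=\beta E+W,\qquad
W=2\int\Big(\frac12\|\dot q\|^2+(\cE[q]-E)_+\Big)d\tau,
\label{BE}
\ee
where $q(\tau,r)$ crosses the barrier once and $(\;)_+$ denotes the positive part. On a solution $\frac12\|\dot q\|^2=\cE-E$, and this expression for $W$ reduces to $\oint p\,dq$. Equation \eqref{BE} is also the usual combination of Boltzmann and WKB exponents \cite{Affleck}. We take it as the definition of the exponent for tunnelling at energy $E$, and we do not require $q$ to solve the field equation.

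To say what crossing the barrier means, we introduce the dilation
\be
q^{(s)}(r)=q(\tilde r),\qquad r^3-r_h^3=s\,(\tilde r^3-r_h^3),\qquad s>0.
\label{dilation}
\ee
A profile is \emph{supercritical} if it loses energy on expanding, that is, if $P[q]\equiv\partial_s\cE[q^{(s)}]|_{s=1}$ is negative. A \emph{tunnelling path} at energy $E$ runs from a profile which is not supercritical to one which is, both having $\cE\le E$. It is required to obey the finiteness conditions above on bounded intervals of $\tau$. We also allow it to leave the false vacuum at $\tau=-\infty$, with its gradient energy tending to zero there. We check in section \ref{sec:conical} that this definition includes every decay below the top of the barrier.

Our result is the following.

\medskip
\noindent{\bf Theorem.} {\it Let $r_h>0$, let $0\le\epsilon\le1$, and let $V$ be as above.
\begin{enumerate}
\item[(i)] There is a static bounce, of energy $E_*>0$, such that every spherically symmetric bounce has $I\ge B_*\equiv\beta E_*$. Only static bounces attain equality.
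\item[(ii)] Every spherically symmetric tunnelling path, at any energy $E$, has
\be
W>\beta\,(E_*-E),\qquad\text{that is,}\qquad B>B_*.
\label{main}
\ee
\item[(iii)] For fixed $V$ and $\epsilon$, the exponent $B_*$ is strictly increasing in $r_h$.
\end{enumerate}}

Our strategy follows that of Coleman, Glaser and Martin \cite{CGM}, who combined rearrangement with scaling to prove that the flat space bounce is $O(4)$ symmetric. (For spatial symmetry in flat space at finite temperature, see \cite{SY}.) Neither tool is immediately available here, because rearrangement needs a sharp isoperimetric inequality and the black hole has no scaling symmetry. We supply the inequality, and replace exact scaling by concavity under \eqref{dilation}. A further argument then reduces instantons of arbitrary period to fields of period $\beta$.

\section{The Euclidean Action on the Cigar}
\label{sec:action}

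In this section we show that the action is lowered by making the field static in a suitable way, and that it is concave under dilations. We set $r_h=1$ and $x=1/r$. In terms of the proper distance $\sigma$ from the horizon and the angle $\theta=\kappa\tau$, the $(\tau,r)$ section of \eqref{metric} is the smooth cigar $d\sigma^2+a^2d\theta^2$. We define
\be
a=\frac{\sqrt f}{\kappa},\qquad w=r^2a,\qquad
v=\int_0^\sigma w\,d\sigma=\frac{r^3-1}{3\kappa},
\ee
so that
\be
I[\phi]=4\pi\int\Big(\frac12w^2\phi_v^2+\frac{\phi_\theta^2}{2a^2}+V\Big)dv\,d\theta.
\label{Iv}
\ee

\subsection{Rearranging the field}

The area of the two-sphere weights both lengths and areas on the cigar by $r^2$. A disc centred on the tip has weighted area $2\pi v$ and weighted perimeter $2\pi w$. Let $L_0(\mu)$ be the perimeter of the centred disc of area $\mu$. In appendix \ref{app:iso} we prove that any region of finite weighted area $\mu$ has weighted perimeter
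\be
L\ge L_0(\mu),\qquad\text{with equality only for the centred disc.}
\label{iso}
\ee

Given a field $\phi$, let $\mu(z)$ and $L(z)$ be the area and perimeter of the region $|\phi|>z$. Let $\phi^\sharp\ge0$ be the static, nonincreasing function with the same $\mu(z)$. Since $V$ is even, $U[\phi^\sharp]=U[\phi]$. The coarea formula and the Cauchy-Schwarz inequality, followed by \eqref{iso}, give
\be
K[\phi]\ge2\pi\int\frac{L(z)^2}{|d\mu/dz|}\,dz
\ge2\pi\int\frac{L_0(\mu(z))^2}{|d\mu/dz|}\,dz=K[\phi^\sharp].
\ee
This is the standard derivation of the P\'olya-Szeg\H{o} inequality from an isoperimetric inequality, and it is valid for any field with square integrable gradient \cite{Talenti,BZ}. If equality holds, almost all of the regions $|\phi|>z$ are centred discs. Then $|\phi|$ is independent of $\theta$, and so is $\phi$. We conclude that
\be
I[\phi^\sharp]\le I[\phi],\qquad\text{with equality only if $\phi$ is static.}
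\label{PS}
\ee

\subsection{Dilating the field}

A bounce is a saddle point, so \eqref{PS} alone does not compare one bounce with another. We must also control the unstable direction. The dilation \eqref{dilation} reads $\phi^{(s)}(v,\theta)=\phi(v/s,\theta)$, and changing variables in \eqref{Iv} gives
\be
I[\phi^{(s)}]=2\pi\int\Big(g_1(sv)\,v\,\phi_v^2+g_2(sv)\,\frac{\phi_\theta^2}{v}\Big)dv\,d\theta+s\,U[\phi],
\label{Is}
\ee
where
\be
g_1(v)=\frac{w^2}{v}=\frac3\kappa\,\frac{r^2(r+\epsilon)}{r^2+r+1},\qquad
g_2(v)=\frac{v}{a^2}=\frac\kappa3\,\frac{r^2(r^2+r+1)}{r+\epsilon}.
\label{gs}
\ee
Using $\partial_v=\kappa r^{-2}\partial_r$, we find
\be
\begin{aligned}
\partial_vg_1&=3\,\frac{1+2x+(3+\epsilon)x^2+2\epsilon x^3}{(r+1+x)^2},\\
\partial_vg_2&=\frac{\kappa^2}{3}\left[3+\frac{2(1-\epsilon)}{r+\epsilon}
+\frac{1+\epsilon-\epsilon^2+2\epsilon x}{(r+\epsilon)^2}\right].
\end{aligned}
\ee
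For $r\ge1$ and $0\le\epsilon\le1$ both expressions are positive and strictly decreasing, and the first tends to zero at infinity. Thus $g_1$ and $g_2$ are increasing and strictly concave. For any nonzero $\phi$, it follows that $K[\phi^{(s)}]$ increases with $s$ and that $I[\phi^{(s)}]$ is strictly concave in $s$. Concavity also gives $v\,\partial_vg_i\le g_i$, which allows us to differentiate under the integral:
\be
\cP[\phi]\equiv\partial_sI[\phi^{(s)}]\Big|_{s=1}
=4\pi\int\Big(\frac12v^2(\partial_vg_1)\phi_v^2+\frac12(\partial_vg_2)\phi_\theta^2+V\Big)dv\,d\theta.
\label{P}
\ee

Every bounce has $\cP=0$. To see this, define
\be
e(v)=\oint\Big(\frac12w^2\phi_v^2-\frac{\phi_\theta^2}{2a^2}-V\Big)d\theta.
\ee
The field equation $(w^2\phi_v)_v+a^{-2}\phi_{\theta\theta}=V_{,\phi}$ implies
\be
\partial_v(ve)=-\oint\Big(\frac12v^2(\partial_vg_1)\phi_v^2+\frac12(\partial_vg_2)\phi_\theta^2+V\Big)d\theta.
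\ee
Now $ve$ vanishes at the tip by regularity. It also tends to zero along some sequence $v\to\infty$, because $e$ is integrable. Integrating over $v$ gives $\cP=0$.

\section{The dominant instanton}
\label{sec:bubble}

For static fields $u$ with $U[u]<0$, we define
\be
J[u]=\sup_{s>0}I[u^{(s)}],\qquad B_*=\inf_uJ[u].
\label{minmax}
\ee
In appendix \ref{app:exist} we show that the infimum is positive and attained. We also show that for every minimiser the supremum is reached at some $s_0>0$, and that $u^{(s_0)}$ is a bounce. This is the static bubble of the theorem, and its energy is $E_*=B_*/\beta$.

\subsection{Regular instantons}

Dilation multiplies all areas by $s$, so it commutes with rearrangement. For any field with $U[\phi]<0$, equation \eqref{PS} therefore gives
\be
\sup_sI[\phi^{(s)}]\ge J[\phi^\sharp]\ge B_*.
\label{key}
\ee
By \eqref{P}, this applies to every nonzero field with $\cP\le0$. We draw two consequences.

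\begin{enumerate}
\item[(a)] \emph{If $\phi\ne0$ and $\cP[\phi]=0$, then $I[\phi]\ge B_*$, with equality only if $\phi$ is static.}

By concavity the supremum in \eqref{key} is at $s=1$, which gives the inequality. If $I[\phi]=B_*$, then $u=\phi^\sharp$ minimises $J$, and
\be
B_*=I[u^{(s_0)}]\le I[\phi^{(s_0)}]\le I[\phi]=B_*.
\ee
Equality in \eqref{PS} shows that $\phi^{(s_0)}$, and hence $\phi$, is static.

\item[(b)] \emph{If $\cP[\phi]<0$, then $K[\phi]\ge B_*$.}

By concavity the supremum in \eqref{key} may be restricted to $s\le1$. In that range $I[\phi^{(s)}]\le K[\phi^{(s)}]\le K[\phi]$.
\end{enumerate}

Since every bounce has $\cP=0$, statement (a) proves part (i) of the theorem.

\subsection{Conical instantons and general tunnelling paths}
\label{sec:conical}

We first confirm that the sign of $P$ distinguishes the two sides of the barrier, by an argument familiar in flat space \cite{PaySat,JT}. For a static field, $I=\beta\cE$ and $\cP=\beta P$. A continuous deformation from $P\ge0$ to $P<0$ passes through a profile with $P=0$ which is a limit of supercritical profiles. This profile is nonzero by (b), so it has $\cE\ge E_*$ by (a). Below the energy $E_*$, therefore, no classical motion turns one kind of profile into the other.

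The false vacuum is not supercritical. Every profile of negative energy is, because concavity gives $P[q]\le\cE[q]-\lim_{s\to0}\cE[q^{(s)}]\le\cE[q]$. Any decay with $E<E_*$ thus follows a tunnelling path in our sense. For $E\ge E_*$, the bound $B\ge B_*$ is immediate from \eqref{BE}.

Now let $q(\tau)$ be a tunnelling path with finite $W$, and extend it as a constant beyond its endpoints. Its duration need not be related to $\beta$. However, we can make a field of period $\beta$ by selecting a window of length $\beta/2$ and traversing it in both directions:
\be
\phi_\lambda(\tau,r)=q(\lambda+|\tau|,r),\qquad |\tau|\le\beta/2.
\ee
The integrand of $W$ is nonnegative, and it vanishes on the constant extensions. For every position $\lambda$ of the window we therefore have
\be
I[\phi_\lambda]=\beta E+2\int_\lambda^{\lambda+\beta/2}\Big(\frac12\|\dot q\|^2+\cE[q]-E\Big)d\tau\le\beta E+W.
\label{window}
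\ee

Both $K[\phi_\lambda]$ and $\cP[\phi_\lambda]$ are integrals of fixed, locally integrable functions of $\tau$ over the window, so they are continuous in $\lambda$. For large positive $\lambda$ the field is the final profile, and $\cP<0$. For large negative $\lambda$ it is the initial profile, and $\cP\ge0$. (If the path starts at $\tau=-\infty$, then $K[\phi_\lambda]\to0$, and $\cP\ge0$ follows from (b).)

Let $\lambda_0$ be the infimum of the positions at which $\cP<0$. By continuity, $\cP[\phi_{\lambda_0}]=0$. By continuity and (b), $K[\phi_{\lambda_0}]\ge B_*$, so this field is not zero. Statement (a) and \eqref{window} now give
\be
B_*\le I[\phi_{\lambda_0}]\le\beta E+W.
\ee
Equality in the first step requires $\dot q=0$ inside the window, and equality in the second requires $\dot q=0$ outside it. A tunnelling path is not constant, so at least one step is strict. This proves part (ii).

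\subsection{Dependence on the seed}

When $r_h$ is restored, with $v=(r^3-r_h^3)/3\kappa$, the only change in the static action is that $g_1(v)$ becomes $r_h^2\,g_1(v/r_h^4)$. This is strictly increasing in $r_h$ provided that $v\,\partial_vg_1<g_1/2$. From \eqref{gs},
\be
\frac{v\,\partial_vg_1}{g_1}=\frac{r^3-1}{3r^2}\left[\frac1{r+\epsilon}+\frac{r+2}{r(r^2+r+1)}\right]
\le\frac{1+x+x^2-3x^3}{3}<\frac12,
\ee
where the last step uses $x-\frac32x^3<\frac13$ and $x^2-\frac32x^3<\frac16$. Now take the minimiser $u(v)$ for one radius and use it as a trial field for a smaller radius. This strictly lowers $I[u^{(s)}]$ for every $s\ge0$. The maximum over $s\ge0$ is attained (appendix \ref{app:exist}), so $J$ is strictly lowered too. This proves part (iii), and confirms the expectation of \cite{CGMM} that smaller seeds are more dangerous.

Finally, consider the small brane black holes of \cite{CGMM}, for which $\epsilon\to1$ and $B_*=2\pi r_hE_*$. That paper writes $M_S=br_h^2/2G_5$ with $b$ undetermined, so that \eqref{area} becomes $3\pi^2r_hE_*/2b$. The two expressions agree for $b=3\pi/4$, which is the value for five dimensional Schwarzschild. With $8\pi G_5=M_5^{-3}$, the least exponent over all spherically symmetric channels is then
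\be
B_*=\frac{2}{\sqrt3}\left(\frac{M_S}{M_5}\right)^{3/2}\frac{E_*}{M_S}.
\ee

\section{Conclusions}
\label{sec:disc}

We have shown that the static instanton dominates spherically symmetric vacuum decay around Schwarzschild and tidal black holes, with no restriction on the wall thickness or the Hawking temperature. The static exponent of \cite{BGM3,CGMM}, evaluated on the bubble of least energy, was previously an upper bound. Within this sector it is now the exact semiclassical value. A disconnected branch of periodic instantons, the possibility left open in \cite{BSS}, cannot lower it, and neither can a conical instanton with a different remnant mass. We have not shown that such solutions are absent, only that they cannot dominate. Inequality \eqref{main} explains why: at the Hawking temperature, it is always cheaper to draw the missing energy from the black hole than to tunnel without it.

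The result has three limitations. First, it is of leading order in the back-reaction. Some such restriction is necessary, since thin wall instantons which destroy a very light seed are time dependent and do dominate \cite{BGM2,BGM3}. Between its two limiting cases, the tidal background also remains a model for the true brane geometry.

Secondly, we have assumed spherical symmetry, and so have not treated rotating seeds. For a massive field with a negative quartic coupling around Schwarzschild, the numerical work of \cite{GLM} finds that the dominant static bubble is spherical for $mr_h\lesssim0.194$, and that aspherical channels win for larger seeds. The small black holes of interest for collisions correspond to the first of these regimes.

Thirdly, we have worked within the Euclidean prescription \eqref{BE}. A black hole radiating into empty space calls for a different calculation \cite{SS,GGL}. Whether $B_*$ is small enough for cosmic ray collisions to matter also depends on the potential, and in particular on the thermal mass \cite{Strumia}. Our theorem applies with or without a constant thermal mass. Whenever the static bubble is too heavy to form, no other spherical instanton can restore fast decay.

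\appendix

\section{The isoperimetric inequality}
\label{app:iso}

Here we prove \eqref{iso} by classifying the closed curves of constant weighted curvature. This method has been used for surfaces of revolution without a weight \cite{MHH,Ritore} and with one \cite{Chambers,BDKS}. The estimates below are specific to the black hole. A prime denotes $d/d\sigma$.

\subsection{Properties of the cigar}

Define
\be
h=\frac{w'}{w},\qquad \nu=\frac{2ar'}{r}=ah-a',\qquad X=-a^2h'.
\ee
Writing $\rho=(1+\epsilon x)/(1+\epsilon)\le1$, we have
\be
\nu=4x(1-x)\rho,\qquad a'=x^2\,\frac{1-\epsilon+2\epsilon x}{1+\epsilon}\le x^2.
\label{nu}
\ee
In particular $h>0$. Differentiating $h=2\sqrt f/r+f_r/2\sqrt f$ gives
\be
X=\frac{\nu^2}{2}+\frac{x^4}{4\kappa^2}\big(f_x^2-2ff_{xx}\big)=\frac{\nu^2}{2}+x^4,
\label{X}
\ee
because $f$ is quadratic in $x$ with discriminant $4\kappa^2$. Since $\rho_x\ge0$,
\be
X_x\ge4x^3+16x(1-x)(1-2x)\rho^2.
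\ee
The right hand side is positive for $x\le\frac12$, and is at least $4x(3x-2)^2$ for $x>\frac12$. Hence $0<X\le1$, and $X$ decreases with $\sigma$. (The condition $X<1$ is the local stability criterion of \cite{BSS}, where the monotonicity was also noted for Schwarzschild.)

In terms of $y=1-x$, equations \eqref{nu} and \eqref{X} give
\be
\begin{aligned}
X&\le\bar X(y)=(1-y)^2(1-2y+9y^2),\\
X+\nu(a'+\nu)&\le\bar Z(y)=(1-y)^2(1+2y+21y^2).
\end{aligned}
\label{bars}
\ee
The function $\bar X$ is decreasing, since it equals $X$ for $\epsilon=0$. Because $\bar Z_y=12y(1-y)(3-7y)$, the function $\bar Z$ increases up to its maximum $\bar Z(3/7)=640/343$. For $0<y_0<1$, put $X_0=\bar X(y_0)$ and $Z_0=\max_{0\le y\le y_0}\bar Z$. We claim that
\be
X_0^{-1/2}+Z_0^{-1/2}>2.
\label{sum}
\ee
If $y_0\ge\frac15$, then $X_0\le384/625$ and $Z_0\le640/343$, so the sum exceeds $1.275+0.732>2$. If $y_0=y\le\frac15$, then
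\be
X_0Z_0=(1-y)^4\,(1+26y^2-24y^3+189y^4).
\ee
Now $(1-y)^{-4}>1+4y+10y^2+20y^3+35y^4$, and this polynomial exceeds the last bracket by $4y(1-4y)+22y^3(2-7y)>0$. Thus $X_0Z_0<1$, and \eqref{sum} follows from the inequality of arithmetic and geometric means.

\subsection{Closed curves of constant weighted curvature}

We show that the only smooth simple closed curves of constant weighted curvature are the centred circles. Let $\xi$ be arc length, and let $\psi$ be the angle from the $\theta$ direction to the tangent. Away from the tip, a curve of weighted curvature $H$ obeys
\be
\frac{d\sigma}{d\xi}=-\sin\psi,\qquad
\frac{d\theta}{d\xi}=\frac{\cos\psi}{a},\qquad
\frac{d\psi}{d\xi}=H-h\cos\psi.
\label{curve}
\ee
Suppose that the curve is simple and closed but is not a centred circle. Orient it so that $\psi=0$ at an outermost point, $\sigma=\sigma_+$. There $H\ge h>0$, and in fact $H>h$, since equality would give a centred circle. Equations \eqref{curve} have the first integral
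\be
\cos\psi=\gamma(\sigma)\equiv\frac{Hv+c}{w},
\ee
with $c$ constant. It follows that
\be
\frac{d\psi}{d\xi}=\gamma'=H-h\gamma,\qquad (w\gamma')'=\frac{wX}{a^2}\,\gamma.
\label{gamma}
\ee
Set $t=\gamma^2$ and $Y=a|\gamma'|$. On an arc along which $t$ is monotonic, \eqref{curve} and \eqref{gamma} give
\be
|d\theta|=\frac{|dt|}{2Y\sqrt{1-t}},\qquad
\frac{dY^2}{dt}=X-\nu\,\frac{a\gamma'}{\gamma},
\label{Y}
\ee
and $d\theta/d\xi$ has the sign of $\gamma$. We will use the integral
\be
\int_{t_0}^1\frac{dt}{2\sqrt{(t-t_0)(1-t)}}=\frac\pi2.
\label{half}
\ee
Let $\Theta$ be the change in $\theta$ from the outermost point to the next innermost point. There are three cases.

\emph{Case $c>0$.} Here $\gamma$ is positive and diverges at the tip. By \eqref{gamma} it has a single minimum, at some $\sigma_0<\sigma_+$, where $t=t_0$, $y=y_0$ and $Y=0$. The curve oscillates between the two roots of $\gamma=1$, with $\theta$ increasing throughout.

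For $\sigma>\sigma_0$ we have $\gamma'>0$, so \eqref{Y} and \eqref{bars} give $Y^2\le X_0(t-t_0)$. For $\sigma<\sigma_0$ we have $-a\gamma'/\gamma<ah=a'+\nu$, and so $Y^2\le Z_0(t-t_0)$. By \eqref{half} and \eqref{sum},
\be
\Theta\ge\frac\pi2\big(X_0^{-1/2}+Z_0^{-1/2}\big)>\pi.
\ee
A full oscillation advances $\theta$ by $2\Theta>2\pi$. This is impossible, because a simple closed curve winds at most once around the tip.

\emph{Case $c<0$.} Here $\gamma$ has a single zero $\sigma_0$ and tends to $-\infty$ at the tip. Where $\gamma\le0$ we have $\gamma'\ge H$, and where $\gamma>0$ the product $w\gamma'$ increases. Hence $\gamma'>0$ everywhere, and $\psi$ increases by $2\pi$ in each oscillation between $\gamma=1$ and $\gamma=-1$.

We compare the arcs outside and inside $\sigma_0$ at equal values of $t$. They have the same $Y$ at $t=0$. Since $X$ decreases outwards, \eqref{Y} gives
\be
\frac{dY^2_{\rm out}}{dt}<X_{\rm out}\le X_{\rm in}<\frac{dY^2_{\rm in}}{dt}.
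\ee
Thus $Y_{\rm out}<Y_{\rm in}$. The angle $\theta$ advances more on the outer arc than it retreats on the inner one, so $\Theta>0$. If the curve closes after $N\ge1$ oscillations, its winding number $j=N\Theta/\pi$ about the tip is a positive integer. In conformal coordinates the tangent has direction $\theta+\psi+\pi/2$, so it makes $N+j\ge2$ full turns. This is impossible, because the tangent of a simple closed curve turns exactly once.

\emph{Case $c=0$.} Now $\gamma$ and $Y$ vanish at the tip, and $\gamma'>0$ by \eqref{gamma}. The curve consists of two mirror image arcs from the outermost point to the tip. From \eqref{Y} and $X\le1$ we have $Y^2<t$, and hence $\Theta>\pi/2$. If $\Theta>\pi$, the arcs cross before reaching the tip. If $\pi/2<\Theta\le\pi$, they meet there in a corner or a cusp. In neither case is the curve both smooth and simple.

This exhausts the possibilities.

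\subsection{Existence of a minimiser}

It remains to show that the least perimeter at given area is attained. Consider a region of finite area and perimeter $L$, and let $\alpha(\sigma)$ be the angle it occupies on the circle of radius $\sigma$. We have $\int w\,|d\alpha|\le L$. Since $w$ increases and $\alpha\to0$ at infinity, it follows that $w\alpha\le L$.

Beyond a radius $\sigma_1$ with $2\pi w(\sigma_1)>L$, the region therefore contains no complete circle. Each circle with $\alpha>0$ then meets the boundary at least twice, so these circles satisfy $2\int r^2d\sigma\le L$. As $a<1/\kappa$, the area beyond $\sigma_1$ obeys
\be
\int_{\sigma_1}^\infty r^2a\,\alpha\,d\sigma\le\frac{L^2}{2\kappa\,w(\sigma_1)}.
\ee
This tends to zero as $\sigma_1\to\infty$. A minimising sequence thus loses no area to infinity, and the local compactness of sets of bounded perimeter provides a minimiser.

On a smooth surface with a smooth positive weight, the boundary of such a minimiser is a smooth embedded curve of constant weighted curvature \cite{Morgan}. Its components have finite length, so they are closed, and by the previous subsection they are centred circles. The region lies inside the outermost circle, whose length is therefore at least $L_0(\mu)$. Equality in \eqref{iso} requires that there be no other component. This completes the proof.

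\section{Existence of the static bubble}
\label{app:exist}

We now prove the statements made after \eqref{minmax}. The compactness step is adapted from \cite{CGM,BL}. Static fields with $U<0$ exist: take a plateau on which $V<0$, and let the field fall to zero over a short enough interval. For such a field $I[u^{(s)}]\to-\infty$ as $s\to\infty$, because $\partial_vg_1\to0$. Moreover, $I[u^{(s)}]$ extends continuously to $s=0$, where it is positive since $g_1(0)=2$. By strict concavity it has a unique maximum on $0\le s<\infty$, and $0<J[u]<\infty$.

Take a minimising sequence $u_n$. Dilation leaves $J$ unchanged, so we can arrange that $U[u_n]=-1$. Then $K[u_n]\le J[u_n]+1$ is bounded, and the Cauchy-Schwarz inequality gives
\be
u_n(v)^2\le\frac{K[u_n]}{4\pi^2}\int_v^\infty\frac{dv}{w^2}.
\label{point}
\ee
The right hand side is $O(|\ln v|)$ near the tip and $O(v^{-1/3})$ at infinity. The bound on $K$ also makes the sequence equicontinuous away from the tip. A subsequence therefore converges to some $u$, uniformly on compact subsets of $v>0$, with weakly convergent derivatives.

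Since $V\ge0$ near zero, \eqref{point} shows that the negative part of $V(u_n)$ vanishes beyond a fixed radius. Near the tip it is bounded by a power of $|\ln v|$, so its integral converges by dominated convergence. Applying Fatou's lemma to the positive part, we find that $|V(u)|$ is integrable and $U[u]\le-1$. The gradient term is weakly lower semicontinuous, so $I[u^{(s)}]\le\liminf I[u_n^{(s)}]\le B_*$ for every $s$. Hence $u$ is a minimiser, and $B_*=J[u]>0$.

Next let $u$ be any minimiser, and let $\chi(v)$ be smooth with compact support in $v>0$. Write $F(s,\eta)=I[(u+\eta\chi)^{(s)}]$. For small $\eta$ we still have $U<0$, and $F$ has its maximum at a unique $s_\eta\ge0$. These points remain bounded as $\eta\to0$, so $s_\eta\to s_0$ by uniqueness. Since $F(s_\eta,0)\le B_*$, we have
\be
B_*\le F(s_\eta,\eta)\le B_*+\eta\,\partial_\eta F(s_\eta,0)+O(\eta^2).
\ee
Taking both signs of $\eta$ gives $\partial_\eta F(s_0,0)=0$ for every $\chi$.

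If $s_0$ were zero, this would say that $(vu_v)_v=0$. The only solution decaying at infinity is $u=0$, which contradicts $U<0$. Therefore $s_0>0$, and $\phi_*=u^{(s_0)}$ satisfies the static field equation
\be
\partial_v(w^2\partial_v\phi_*)=V_{,\phi}(\phi_*),\qquad v>0.
\ee
By \eqref{point}, the right hand side grows at most as a power of $|\ln v|$ at the tip. Thus $w^2\partial_v\phi_*$ has a limit there, which must vanish because $K$ is finite and $w^2\simeq2v$. It follows that $\partial_v\phi_*$ is integrable at the tip, so $\phi_*$ has a finite limit and $\partial_v\phi_*\to V_{,\phi}/2$. The solution is therefore regular on the horizon, and is a static bounce with action $B_*$.

\end{document}
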